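\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\begin{document}

\begin{titlepage}
\vspace*{.5cm}
\begin{center}
{\Large\bf Quasinormal Modes\\[.5ex]
and the Spacing of Black Hole Levels\\[1ex]
in 2+1 Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{center}{\large\bf Abstract}\end{center}
\begin{center}
\begin{minipage}{5in}
{\small
Hod's correspondence assigns the BTZ black hole a mass quantum $2/l$ at fixed
angular momentum. This is also the best known bound on the asymptotic spacing
of Virasoro primaries of fixed spin. We prove that in any unitary, modular
invariant theory with $c>1$ and a twist gap, the spacing for large black holes
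is at most half as big. For pure gravity we obtain $(1-r_-^2/r_+^2)/l$, which
corresponds to a step of exactly one fundamental quasinormal frequency in the
irreducible mass. Near extremality we show that the spacing is $O(J^{-1/2})$,
improving the known rate $J^{-1/4+\epsilon}$. Finally, we construct discrete
modular invariant spectra with positive integer degeneracies which show that
the pure gravity bound and the exponent $-1/2$ are both optimal.
}
\end{minipage}
\end{center}
\end{titlepage}

\section{Introduction}

Black hole entropy tells us how many quantum states a black hole has, but says
little about how they are arranged. Bekenstein argued that the horizon area
should come in equal steps \cite{Bek}, and Hod proposed reading the size of a
step from the real parts of the quasinormal frequencies \cite{Hod}.
Birmingham, Carlip, and Chen \cite{BCC} tested this idea on the
(2+1)-dimensional BTZ black hole \cite{BTZ}. They found that Hod's rule shifts
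the Virasoro generators $L_0$ and $\bar L_0$ by integers, as it should for
transitions within a conformal tower. At fixed angular momentum the smallest
such step is
\beq
\Delta M=2/l , \label{bcc}
\eeq
where $l$ is the anti-de Sitter radius and $\hbar=1$. Later variants of the
argument use the imaginary parts of the frequencies, and lead to different
spectra \cite{Mag,KN}.

All of these arguments take the correspondence as a postulate. Moreover,
integer spacing within a tower is guaranteed by the algebra. Most of the entropy
of a semiclassical black hole lies in the number of towers, that is, in the
ground states or Virasoro primaries. Whether quasinormal frequencies have any
bearing on ground states was left as a speculation in \cite{BCC}.

Modular invariance makes it possible to study the primaries rigorously.
Building on \cite{Cardy,MZ}, Mukhametzhanov and Pal showed that at fixed spin
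their spacing is asymptotically no larger than (\ref{bcc}), a value attained by
integrally spaced spectra \cite{MP}. Such spectra contain extra conserved
currents. Einstein gravity has none, and one usually assumes a twist gap, a
positive lower bound on both weights of all nonvacuum primaries. With a twist
gap, Pal and Sun bounded the size of empty regions in the plane of the two
weights \cite{PS}. Pal, Qiao, and van Rees showed that at large spin $J$ and
bounded twist the spacing is $o(J^{-1/4+\epsilon})$, and asked whether this
rate can be saturated or improved \cite{PQR}. At the extremal threshold itself,
windows of width $J^{-1/2}\log J$ had been reached in \cite{PQ}. In the opposite
direction, discrete modular invariant spectra with a twist gap have recently been
constructed by Chang, Liu, and Ma \cite{CLM} and by Hellerman and Xu \cite{HX}.

Here we determine how large the spacing can be. We find that any twist gap
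lowers the bound from $2/l$ to $1/l$, at all rates of rotation. For pure gravity
it falls further, to
\beq
\Delta M\le\frac1l\left(1-\frac{r_-^2}{r_+^2}\right),
\qquad\hbox{that is,}\qquad \Delta(r_+^2)\le 8Gl , \label{headline}
\eeq
asymptotically for large black holes. Near extremality the spacing is
$O(J^{-1/2})$. We then build discrete spectra that come arbitrarily close to
(\ref{headline}), and others that attain the rate $J^{-1/2}$. The latter
answer the question of \cite{PQR}.

\section{Quasinormal Modes and Level Spacing}

A BTZ black hole with horizons $r_\pm$ has $M=(r_+^2+r_-^2)/8Gl^2$ and
$J=r_+r_-/4Gl$. We take $J\ge0$ and write $\Omega=r_-/r_+$, so that the horizon
rotates with angular velocity $\Omega/l$. States fall into representations of two
Virasoro algebras with central charge $c\simeq3l/2G$ \cite{BH}. We set
$\kappa^2=(c-1)/24=l/16G$, which fixes our definition of $G$ at finite $c$, and
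label a primary by
\beq
x=L_0-\kappa^2=\tfrac12(Ml+J),\qquad y=\bar L_0-\kappa^2=\tfrac12(Ml-J).
\eeq
Black holes have $x,y\ge0$, with $\sqrt x\pm\sqrt y=r_\pm/\sqrt{4Gl}$. Their
Bekenstein-Hawking entropy is $S=4\pi\kappa(\sqrt x+\sqrt y)$.

A quasinormal mode with angular number $k\in{\bf Z}$ has $\re\omega=\pm k/l$
\cite{BSS}, so the fundamental frequency is $1/l$. In the corotating frame the
two fundamental modes have frequencies $(1\mp\Omega)/l$, and the bound
(\ref{headline}) is their harmonic mean. Equivalently, consider the irreducible
mass \cite{Chr}, $M_{\rm irr}=r_+^2/8Gl^2$. At fixed $J$ we have
$dM=(1-\Omega^2)dM_{\rm irr}$, so (\ref{headline}) reads
$\Delta M_{\rm irr}\le1/l$.

We make the same assumptions as \cite{PQR}. The central charge $c>1$ is fixed
and the vacuum is unique. The other primaries are counted by a positive measure
$\mu$ supported on $x-y\in{\bf Z}$, with a twist gap: $x,y\ge-\kappa_0^2$ for
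some $0\le\kappa_0<\kappa$. Let $m$ be $\mu$ plus the vacuum contribution, which
has weight $+1$ at $(-\kappa^2,-\kappa^2)$ and $(1-\kappa^2,1-\kappa^2)$, and
weight $-1$ at $(1-\kappa^2,-\kappa^2)$ and $(-\kappa^2,1-\kappa^2)$. We require
that the primary partition function converge absolutely for
$\re\beta,\re\beta'>0$ and be modular invariant:
\beq
Z(\beta,\beta')=\int dm\,e^{-2\pi(\beta x+\beta'y)}
=(\beta\beta')^{-1/2}Z(1/\beta,1/\beta'). \label{mod}
\eeq

One further parameter will enter. Let $\kappa_*$ be the infimum of those $p>0$
for which the primaries with $\min(x,y)<-p^2$ form a bounded set, and let
$g=1-\kappa_*/\kappa$. The twist gap implies $0<g\le1$. By ``pure gravity'' we
mean $g=1$. This holds whenever all but finitely many primaries are black holes,
as in the spectra of \cite{CLM}. We define
\beq
\delta M=\frac1l\max\left\{1-\Omega^2,\
\min\left[1,\frac{2(1-\Omega)}{1-\Omega+g(1+\Omega)}\right]\right\}. \label{dM}
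\eeq
Thus $\delta M\le1/l$ always, and $\delta M=(1-\Omega^2)/l$ when $g=1$. The
Cardy density of spin $J$ primaries per unit mass is
\beq
{\cal D}=\frac l2\rho(x)\rho(y),\qquad
\rho(x)=\sqrt{\frac2x}\left[\cosh4\pi\kappa\sqrt x
-\cosh4\pi\sqrt{(\kappa^2-1)x}\right],
\eeq
and ${\cal D}\sim le^S/4\sqrt{xy}$ for large $x$ and $y$. Our results are the
following.

\medskip\noindent
(A) {\it Fix $L>0$, and let $N$ be the number of spin $J$ primaries in an open or
closed mass interval of length $L\,\delta M$ centered at $M$. Along any sequence
of black holes with integer $J$ and $y\to\infty$,}
\beq
L-1-o(1)\le\frac{N}{{\cal D}\,\delta M}\le L+1+o(1). \label{count}
\eeq

\noindent
(B) {\it For each $Y>0$ there is a constant $C_Y$ such that (\ref{count}) holds,
with $\delta M$ replaced by $C_Y/l\sqrt J$, along any sequence with $y\le Y$ and
$y\sqrt J\to\infty$.}

\medskip\noindent
(C) {\it Let $c>1$. For any $0\le\Omega<1$ and $L<1$, there is a discrete
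spectrum with positive integer degeneracies, satisfying our assumptions with
$g=1$, for which $N=0$ along a sequence with $r_+\to\infty$ and
$r_-/r_+\to\Omega$. For any $y_0>0$, there is also such a spectrum in which, for
infinitely many $J$, an interval around $y_0$ of length at least a fixed multiple
of $J^{-1/2}$ contains no spin $J$ primary.}

\medskip
By (A), every interval slightly longer than $\delta M$ eventually contains
exponentially many ground states. By (B), there is a constant $C$ such that for
all large $J$, every interval of length $C/\sqrt J$ in $0\le y\le Y$ contains a
spin $J$ primary. Otherwise there would be empty intervals whose lengths times
$\sqrt J$ diverge, and their midpoints would violate (B).

\section{Wave Packets and State Counting}

We now prove (A) and (B). As in \cite{MZ,MP}, we count states using functions
whose Fourier transforms have bounded support. Two changes allow a larger
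support. We replace the Boltzmann factor by a narrow wave packet, and we use
integrality of the spin to choose the best modular frame separately for each
frequency. Below, $e(t)=e^{2\pi it}$, and $C$ and $\eta$ are positive constants
that may change from line to line.

We first need a crude bound on the number of states. Let $Z_+$ be defined like
$Z$, with $|m|$ in place of $m$. For $0<\beta,\beta'\le1$, equation (\ref{mod})
and $x,y\ge-\kappa^2$ give
\beq
Z_+(\beta,\beta')\le C(\beta\beta')^{-1/2}e^{2\pi\kappa^2(1/\beta+1/\beta')}.
\label{Zplus}
\eeq
Choosing $\beta=\kappa/(\kappa+X)$ and $\beta'=\kappa/(\kappa+X')$, we see that
the region $x\le X^2$, $y\le X'^2$ has measure at most
$C(1+X+X')e^{4\pi\kappa(X+X')}$. Hence, with $x_+=\max(x,0)$,
\beq
\int d\mu\,e^{-4\pi\kappa'(\sqrt{x_+}+\sqrt{y_+})}<\infty
\qquad\hbox{for all }\kappa'>\kappa. \label{growth}
\eeq

For $Q\ge0$, $k\ge1$, and real $u$ with $|u|\le2k$, define a wave packet and its
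modular transform by
\begin{align}
\Phi(x)&=\exp\left[-\frac{k(x-Q^2)^2}{(1+Q)^2}\right]e\big(u(x-Q^2)\big),
\nonumber\\
\cS\Phi(x)&=\sqrt2\int_{-\infty}^\infty dz\,\Phi(z^2)\cos(4\pi z\sqrt x).
\end{align}
Since $\cS$ takes $e^{-2\pi\beta x}$ to $\beta^{-1/2}e^{-2\pi x/\beta}$, any two
packets obey
\beq
\int dm\,\Phi(x)\Psi(y)=\int dm\,\cS\Phi(x)\,\cS\Psi(y). \label{cross}
\eeq
Indeed, for any $\beta_0\ge1$ a packet is a superposition of the functions
$e^{-2\pi(\beta_0+i\omega)x}$, with a Gaussian weight in $\omega$ whose width does
not depend on $\beta_0$. By (\ref{Zplus}), the absolute sum on the dual side of
(\ref{mod}) grows at most like a power of $\omega$ times
$e^{2\pi\kappa^2\omega^2/\beta_0}$. For large $\beta_0$ the integrals can
therefore be exchanged.

The transform satisfies two estimates. For any fixed $R\ge0$ and $x_1>0$,
\begin{align}
|\cS\Phi(x)|&\le e^{Ck}\,e^{4\pi R(|u|Q-\sqrt x)} &&(x\ge0), \label{est1}\\
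|\cS\Phi(x)|&\le e^{Ck}\,e^{4\pi(p-R|u|)Q} &&(-\kappa^2\le x\le x_1),
\label{est2}
\end{align}
where $p=\sqrt{(-x)_+}$ and $C$ is independent of $Q$, $k$, and $u$. To prove
them, put $z=\xi+i\zeta$ with $|\zeta|\le R$, and $d=\xi^2-Q^2$. Then
$$
\re(z^2-Q^2)^2=d^2-6d\zeta^2+\zeta^4-4\zeta^2Q^2\ge\tfrac12d^2-17R^4-4R^2Q^2,
$$
while $d^2/(1+Q)^2\ge\frac14(|\xi|-Q)^2-\frac14$. It follows that
\beq
|\Phi(z^2)|\le\exp\left[Ck-\tfrac k8(|\xi|-Q)^2-4\pi u\xi\zeta\right].
\label{strip}
\eeq
For (\ref{est1}), replace the cosine by $e^{4\pi iz\sqrt x}$ and move the contour
to $\zeta=R$. Since $|u\xi|\le|u|Q+2k\big||\xi|-Q\big|$, the remaining Gaussian
integral is at most $e^{Ck}$. For (\ref{est2}), take $u\ge0$, the other sign
being the mirror image. Write $\cS\Phi$ as twice the integral over $z>0$, and
deform the contour to run from $0$ to $iR$ and on to $iR+\infty$. The cosine is
at most $Ce^{4\pi p\xi}$, so the horizontal part is bounded as before. The
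vertical part is at most $e^{Ck-kQ^2/8}$, which is bounded by
$e^{Ck-4\pi RuQ}$ after increasing $C$.

Now let the black hole in (A) or (B) have $x=P^2$ and $y=\bar P^2$, and set
$r=\bar P/P=(1-\Omega)/(1+\Omega)$. Choose a bandwidth $\lambda\ge1$. Let
$\Phi_u$ be the packet with $Q=P$ and $k=1$. Let $\Psi_v$ be the packet with
$Q=\bar P$, $k=1+\lambda$, and frequency $v$. Define
\beq
\Theta(u,v)=\int dm\,\Phi_u(x)\Psi_v(y)=\Theta(u+1,v-1), \label{period}
\eeq
where the second equality holds because spins are integers. We call a quantity
negligible if it is $O(e^{S-\eta P})$. Note that $S=4\pi P\kappa(1+r)$.

The vacuum contributes to the right side of (\ref{cross}) the term
\beq
\Theta_0(u,v)=\int_0^\infty\!dx\int_0^\infty\!dy\,
\rho(x)\rho(y)\Phi_u(x)\Psi_v(y).
\eeq
Fix $\kappa'>\kappa$ and $\kappa_*<\kappa_1<\kappa$. By (\ref{growth}),
(\ref{est1}), and (\ref{est2}), each class of states on the right side of
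(\ref{cross}) contributes at most $e^{C\lambda+4\pi PE}$, with $E$ as follows:
\beq
\begin{array}{ll}
x,y\ge0: & E=\kappa'(|u|+r|v|),\\[.4ex]
-\kappa_1^2\le x<0\le y: & E=\kappa_1-R|u|+\kappa'r|v|,\\[.4ex]
-\kappa_1^2\le y<0\le x: & E=\kappa'|u|+r(\kappa_1-R|v|),\\[.4ex]
\hbox{the rest of $\mu$ (a bounded set)}:\quad & E=\kappa_0(1+r),\\[.4ex]
\hbox{the vacuum}: & E=\kappa(1+r)-R(|u|+r|v|).
\end{array} \label{table}
\eeq
Let $\chi$ be a smooth function supported in $(-\frac12,\frac12)$ and equal to
one on $[-\frac14,\frac14]$. We claim that
\beq
\Theta(u,v)-\chi(u)\Theta_0(u,v)\ \hbox{ is uniformly negligible for }
|u|\le\tfrac12,\ |u+v|\le\lambda . \label{key}
\eeq
Here, for (A), we take any fixed $0<\epsilon<\frac12$ and
\beq
\lambda=(1-\epsilon)s_0,\qquad
s_0=\frac{2}{l\,\delta M}
=\min\left\{\frac{(1+r)^2}{2r},\ \max\left[2,1+\frac gr\right]\right\}.
\eeq
For (B) we take $\lambda=\epsilon\sqrt J$ with $\epsilon$ sufficiently small.
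By passing to subsequences, we may assume that $r$ converges.

Suppose first that its limit is positive, so that $\lambda$ is bounded. Using
the limiting value of $r$, call a point $(u,v)$ good if
\beq
|u|+r|v|<1+r,\qquad r|v|<r+g\ \hbox{ if }u=0,\qquad |u|<1+gr\ \hbox{ if }v=0 .
\eeq
At a good point we can take $\kappa'$ near $\kappa$, $\kappa_1$ near $\kappa_*$,
and $R$ large, so that the first four exponents in (\ref{table}) are less than
$\kappa(1+r)$. Then $\Theta-\Theta_0$ is negligible in a neighborhood of the
point. By the last line of (\ref{table}), $\Theta_0$ is negligible near any
point except the origin.

Every point with $|u+v|<s_0$ can be moved to a good point by the shifts
(\ref{period}). To see this, let $s=u+v$, which by symmetry we take to be
nonnegative, and let $u_+=rs/(1+r)<1$. The function $|u|+r|s-u|$ is convex in
$u$. At $u=u_+-1$ it equals $1+r$. At $u=u_+$ it equals $2rs/(1+r)$, which is
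less than $1+r$ precisely when $s<(1+r)^2/2r$. The translate with
$u_+-1<u\le u_+$ thus satisfies the first condition, and since $|u|<1$ it also
satisfies the third. The second fails only if $u=0$ and $s\ge1+g/r$. In that
case $s<s_0$ forces $1<s<2$, and the translate $(1,s-1)$ is good.

So $\Theta-\Theta_0$ is negligible near the origin, while $\Theta$ and $\Theta_0$
are separately negligible near every other point of the region in (\ref{key}).
The claim follows by compactness.

If instead $r\to0$, no shifts are needed. In case (A),
$\lambda=O(P/\bar P)=o(P)$, and $r|v|\le(1-\epsilon)\min(\frac12,g)+o(1)$. For
$|u|\le\frac12$ and $\kappa',\kappa_1$ close to $\kappa,\kappa_*$, the first four
exponents then stay below $\kappa$ by a fixed amount. In case (B), both $r|v|$ and
$C\lambda/P$ are $O(\epsilon)$, with constants independent of $\epsilon$. The same
conclusion therefore holds once $\epsilon$ is small, depending on $Y$. In both
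cases $\Theta_0$ is negligible for $|u|\ge\frac14$. This proves (\ref{key}).

We can now count. For each $L>0$, Selberg's functions $f_\pm$
\cite{Vaaler,MP} are continuous, are $O(w^{-2})$ at infinity, have Fourier
transforms supported in $[-1,1]$, and satisfy
\beq
f_-\le{\bf 1}_{(-L/2,L/2)}\le{\bf 1}_{[-L/2,L/2]}\le f_+,\qquad
\int f_\pm(w)\,dw=L\pm1 .
\eeq
Write $f(w)=\int ds\,\hat f(s)e(sw)$ for either one. Integration over $u$
projects onto spin $J$, so
\begin{align}
N_f&\equiv\int_{x-y=J}dm\,\Phi_0(x)\Psi_0(y)f\big(\lambda(y-\bar P^2)\big)
\nonumber\\
&=\int ds\,\hat f(s)\int_{-1/2}^{1/2}du\,\Theta(u,\lambda s-u).
\end{align}
By (\ref{key}), up to a negligible error this equals
\beq
\frac1\lambda\int dw\,dj\ f(w)\check\chi(j)\,
(\rho\Phi_0)\left(P^2+j+\frac w\lambda\right)
(\rho\Psi_0)\left(\bar P^2+\frac w\lambda\right), \label{main}
\eeq
where $\check\chi(j)=\int du\,\chi(u)e(uj)$ has unit integral, and $\rho$
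vanishes for negative argument.

Divide the last two factors by $\rho(P^2)$ and $\rho(\bar P^2)$ respectively.
Both ratios tend pointwise to one, because $P\to\infty$,
$\lambda\bar P^2\to\infty$, and $\rho'(y)/\rho(y)=O(y^{-1}+y^{-1/2})$. Moreover,
$\rho(Q^2)$ lies between constant multiples of $Q(1+Q)^{-2}e^{4\pi\kappa Q}$, and
on the real axis each packet is bounded by its value at $k=1$. By
(\ref{strip}), the first ratio is therefore at most $C$, and the second at most
$C(1+|w|/\lambda\bar P^2)^{1/2}$. Dominated convergence gives
\beq
N_{f_\pm}=\big(L\pm1+o(1)\big)\,\rho(P^2)\rho(\bar P^2)/\lambda .
\eeq
The negligible terms have been absorbed, since $\rho(P^2)\rho(\bar P^2)/\lambda$
is at least $e^S$ divided by a power of $P$.

Finally, $0<\Phi_0\Psi_0\le1$, and $\Phi_0\Psi_0\to1$ uniformly on the window
$|y-\bar P^2|\le L/2\lambda$. The number of primaries in this window thus lies
between $N_{f_-}$ and $(1+o(1))N_{f_+}$, up to a bounded vacuum term. The window
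has length $2L/l\lambda$ in mass. This proves (B), with $C_Y=2/\epsilon$.
Replacing $L$ by $(1-\epsilon)L$ and letting $\epsilon\to0$ proves (A).

\section{Ground States and Empty Intervals}

To prove (C), we modulate a smooth density at a frequency just beyond the range
controlled above. The modular images of the modulation then appear only among
larger black holes, where the density is high enough to absorb them. At the end
we replace the density by discrete levels. Throughout this section, a black hole
is labeled by its spin $J$, of either sign, and by
$a=\sqrt x+\sqrt y\ge\sqrt{|J|}$. We put $b=\sqrt x-\sqrt y=J/a$. Densities are
taken with respect to $da/a=dy/2\sqrt{xy}$, and $M_{\rm irr}=a^2/2l$.

We start from the sum over modular images of \cite{MW,KM}, in a convergent form
also used in \cite{HX}. By a seed we mean a finite signed measure $\sigma$ of
bounded support on the integer spins, with $x,y\ge-\kappa^2$ and with zero total
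weight at each spin. Then $\sigma+\cR\sigma$ satisfies (\ref{mod}), where
$\cR\sigma$ is the black hole density
\begin{align}
\cR\sigma(J,a)&=\sum_{n\ge1}\frac4n\sum_{d\in({\bf Z}/n)^*}
e(Jd/n)\,K_{n,d},\nonumber\\
K_{n,d}&=\int d\sigma(x',y')\,e(J'\bar d/n)
\cos\frac{4\pi\sqrt{xx'}}n\cos\frac{4\pi\sqrt{yy'}}n , \label{image}
\end{align}
and $d\bar d\equiv1$ mod $n$. Because the weight vanishes at each spin, we may
subtract one from the product of cosines. Hence
$|K_{n,d}|\le Ca^2n^{-2}e^{4\pi\kappa a/n}$, and the series converges.

To verify (\ref{image}), note that the same cancellation makes
$\sqrt{\im\tau}\int d\sigma\,e(x\tau-y\bar\tau)$ of order $(\im\tau)^{3/2}$ for
small $\im\tau$. Its Poincar\'e series thus converges absolutely and is modular
invariant. For the image with lower row $(n,d)$, set $\beta=-i(\tau+d/n)$ and use
$$
\beta^{-1/2}e^{-2\pi x'/n^2\beta}=\int_0^\infty dx\,\sqrt{2/x}\,
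\cos(4\pi\sqrt{xx'}/n)\,e^{-2\pi\beta x}
$$
in each chiral sector. Poisson summation over $d\to d+n{\bf Z}$ then restricts
the spin to integers and gives (\ref{image}). This establishes (\ref{mod}) for
$\beta'=\bar\beta$, and analyticity gives the general case. For seeds made of
black holes, we will use the fact that the product of cosines equals
\beq
\tfrac12\cos\frac{2\pi(aa'+bb')}n+\tfrac12\cos\frac{2\pi(ba'+ab')}n .
\label{coscos}
\eeq

We next construct a positive background, adding a light state and compact boson
spectra in the spirit of \cite{BCM,KM}. Fix $0<\epsilon<1/10$ and
$\kappa/(1+\epsilon)<p<\kappa$, and let
\beq
B(a)=\tfrac18\min(1,a)^{3/2}e^{4\pi pa}.
\eeq
Take as seed the vacuum, one scalar at $x=y=-p^2$, and a bounded density on
$2\le a\le3$ that cancels their weight at spins $0,\pm1$. The $n=1$ term of
(\ref{image}) is
\beq
2\sqrt{xy}\,\rho(x)\rho(y)+4\cosh(4\pi p\sqrt x)\cosh(4\pi p\sqrt y)+O(1),
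\label{leading}
\eeq
and the other terms sum to $O(a^2e^{2\pi\kappa a})$. The total density thus
exceeds $4B$ for large $a$, and is $O(a^2)$ for bounded $a$.

The compact boson lattice $x=\frac14(nR+n'/R)^2$, $y=\frac14(nR-n'/R)^2$, with
$n,n'\in{\bf Z}$, also satisfies (\ref{mod}). Average it with weight
$\min(R,1/R)^{3/2}dR/R$. The result is an atom at $x=y=0$ plus a density between
$\min(a,1/a)^{3/2}$ and $Ca$, the lower bound coming from $n=1$, $n'=J$. Given any
constant $C_1$, we can add a large multiple of this average to obtain a solution
of (\ref{mod}) whose continuous part obeys
\beq
D_0\ge2B+C_1a^2 . \label{D0}
\eeq
We choose the multiple so that the atom has integer weight. The constant $C_1$
will be fixed below, and depends only on $p$.

The modulations are centered at $a=A$ and $J=J_A$, with $A$ large. They have the
form
\beq
\sigma^0[\Pi]=\Lambda\,e^{-W}\,\Pi(t)\quad\hbox{on a region }U_A, \label{seed}
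\eeq
where $\Pi$ is real and bounded, with period one and mean zero. For the first
part of (C), let $J_A$ be the integer nearest $\Omega A^2$, write $q=J-J_A$, and
take
\begin{gather}
U_A=\{|a-A|\le A^{3/4},\ |q|\le A^{3/2}\},\qquad
\Lambda=e^{4\pi\kappa a},\qquad \nu=1+5\epsilon,\nonumber\\
W=(a-A)^2+\pi q^2/A^{3/2},\qquad t=\nu A(a-A)-2\epsilon q . \label{casea}
\end{gather}
For the second part, let $A=\sqrt{J_A+y_0}+\sqrt{y_0}$ with $J_A$ an integer, let
$\delta=\frac12\min(1,\sqrt{y_0})$, and take
\begin{gather}
U_A=\{|a-A|\le\delta,\ J=J_A\},\qquad \Lambda=2\sqrt{xy}\,\rho(x)\rho(y),
\nonumber\\
W=\nu A(a-A)^2,\qquad t=\nu A(a-A), \label{caseb}
\end{gather}
with $\nu$ a large constant. In both cases $\Lambda$ is comparable to
$e^{4\pi\kappa a}$ on $U_A$, and (\ref{leading}) gives
$D_0=\Lambda(1+O(e^{-\eta A}))$ there.

The essential property of (\ref{seed}) is that it contains almost no low
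frequencies. For $|\Pi|\le1$ and real $|\alpha_1|,|\alpha_2|\le(1+\epsilon)A$,
\beq
\sum_J\int\frac{da}a\,\sigma^0[\Pi]\;
e\left(\frac{J\bar d+\alpha_1a+\alpha_2J/a}{n}\right)=O(e^{-16\pi\kappa A}),
\label{highpass}
\eeq
uniformly in $n$ and $d$. To prove this, expand $\Pi=\sum_{h\ne0}\Pi_he(ht)$.
Since $\sum|\Pi_h/h|\le C$ by the Cauchy-Schwarz inequality, it suffices to bound
the $h$th harmonic by $Ce^{-16\pi\kappa A}/|h|$. Its phase $e(\varphi)$ has
$$
\partial_a\varphi=h\nu A+(\alpha_1-\alpha_2J/a^2)/n ,
$$
and its amplitude is analytic in $a$. We will deform the $a$ integral along three
sides of a rectangle, in the half-plane where the phase decays.

In case (\ref{caseb}), $|\re\partial_a\varphi|\ge\nu|h|A/2$ for $\nu\ge6$. A
rectangle of height one then gives the bound
$Ce^{(4\pi\kappa-\nu\delta^2)A}/|h|$, which suffices for large $\nu$.

In case (\ref{casea}), let $\gamma=h\nu+(\alpha_1-\Omega\alpha_2)/nA$. On a
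rectangle of height $A^{1/2}$ we have $\partial_a\varphi=A(\gamma+o(1))$, and the
amplitude is at most $e^{CA-(\re a-A)^2}$. If $|\gamma|\ge\epsilon|h|/2$, the
integral at each spin is therefore $O(e^{-\eta A^{3/2}}/|h|)$. This covers all
terms with $n|h|\ge2$, for which
$|\alpha_1-\Omega\alpha_2|/nA\le(1+\epsilon)|h|$.

Up to complex conjugation, the only remaining possibility is $n=h=1$ with
$|\gamma|<\epsilon/2$. This requires $7\epsilon/2<\alpha_2/A\le1+\epsilon$, so
$\theta=\alpha_2/a-2\epsilon$ stays at least $\epsilon/2$ from the integers on
$U_A$. We now keep $a$ real and sum over spins first. Poisson summation gives
$$
\sum_{|q|\le A^{3/2}}e^{-\pi q^2/A^{3/2}}e(q\theta)=O(e^{-\eta A^{3/2}}),
$$
which completes the proof of (\ref{highpass}).

The same contour estimate with $\alpha_1=\alpha_2=0$ shows that $\sigma^0$ has
weight $O(e^{-16\pi\kappa A})$ at each spin. Subtracting a constant at each spin
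of $U_A$ therefore turns it into a seed $\sigma[\Pi]$ that still obeys
(\ref{highpass}), up to a power of $A$. Again up to powers of $A$, we have
$|K_{n,d}|\le e^{4\pi\kappa A}a^2/n^2$ for all $a$. For $a\le(1+\epsilon)A$,
equations (\ref{coscos}) and (\ref{highpass}) also give
$|K_{n,d}|\le e^{-16\pi\kappa A}$. In this range the geometric mean of the two
bounds, with weights $\frac34$ and $\frac14$, is $e^{-\pi\kappa A}(a/n)^{3/2}$.
For larger $a$ we use the first bound together with $p(1+\epsilon)>\kappa$.
Summing over $n$, we conclude that
\beq
\sigma[\Pi]+\cR\sigma[\Pi]=\sigma^0[\Pi]+{\cal E}[\Pi],\qquad
|{\cal E}[\Pi]|\le e^{-\eta A}B(a)\sup|\Pi| \label{error}
\eeq
for all $J$ and $a$.

We can now open the gaps. Take centers with $A_{i+1}\ge4A_i$ and $A_1$ large, so
that the regions $U_{A_i}$ are disjoint. Let $I_i$ be the interval
$|t|\le(1-\epsilon)/2$ at spin $J_{A_i}$. For a bounded function $f_i$ on $I_i$,
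let $\Pi(f_i)$ equal $f_ie^W$ for these values of $t$, and let it be constant on
the rest of the period, with mean zero. Fix a smooth periodic $\psi\ge0$ of mean
one that vanishes for $|t|\le(1-\epsilon)/2$, and put
$\Pi_i=\Pi(f_i)+z_i\psi'$ with $z_i$ real. Let $F$ be any continuous density with
$|F|\le C_1a^2$; it will later account for the discretization. Set
\beq
D=D_0+F-\sum_i\sigma_i^0[\Pi_i]-{\cal E},\qquad
{\cal E}=\sum_i{\cal E}_i[\Pi_i]. \label{D}
\eeq

Write $w_i[D]$ for the weight of $D$ at spin $J_{A_i}$ and $a<A_i$. We require
that $D=0$ on $I_i$ and that $w_i[D]=N_i$, where $N_i$ is the integer nearest
$w_i[D_0-\sigma_i^0[\Pi(1)]]$. These conditions read
\beq
f_i=\frac{D_0+F-{\cal E}}{\Lambda}\bigg|_{I_i},\qquad
z_i=\frac{w_i\big[D_0+F-{\cal E}-\sigma_i^0[\Pi(f_i)]\big]-N_i}
{w_i\big[\sigma_i^0[\psi']\big]} . \label{linear}
\eeq
The envelope $\Lambda e^{-W}/a$ varies on a scale of at least $A_i^{1/2}$ in $t$,
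so two integrations by parts show that the denominator is
$-(1+o(1))\Lambda(A_i)/\nu A_i^2$. Substitute the first equation into the second.
The unknowns then appear on the right only through ${\cal E}$, and
$B/\Lambda=O(e^{-\eta A_i})$ on $U_{A_i}$. By (\ref{error}), the system is an
affine contraction in the supremum norm for large $A_1$. Its solution has
\beq
f_i=1+O(e^{-\eta A_i}),\qquad z_i=O(e^{-\eta A_i}),
\eeq
uniformly in $F$, and depends continuously on $F$ in the norm $\sup|F|/B$.

The resulting density satisfies $D\ge B$ outside the gaps. Away from the
$U_{A_i}$, this follows from (\ref{D0}) and (\ref{error}). On $U_{A_i}$,
$$
D/\Lambda=1-e^{-W}\Pi_i(t)+O(e^{-\eta A_i}).
$$
If $t$ is not congruent modulo one to a value taken on $I_i$, then $\Pi_i(t)<0$.
Otherwise $\Pi_i(t)=(1+O(e^{-\eta A_i}))e^{W'}$, where $W'$ is the value of $W$
at the corresponding point $t'$ of $I_i$. Outside $I_i$ we have
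$W-W'\ge\epsilon/(\nu A_i)^2$. At spin $J_{A_i}$ this holds because
$t^2-t'^2\ge\epsilon$, and at other spins because $W\ge\pi A_i^{-3/2}$. Hence
$D\ge\eta\Lambda/A_i^2\ge B$.

It remains to discretize, for which we borrow the fixed point method of
\cite{HX}. At each spin, cut the support of $D$ into consecutive cells of unit
weight. Since the $N_i$ are integers, no cell straddles a gap. Replace each cell
by a single primary at its mean value of $a$, and call the resulting measure
$\widehat D$. The change in each cell is a seed with vanishing first moment. The
second derivative of (\ref{coscos}) with respect to $a'$, at fixed spin, is
$O(a^2/n^2)$, since $|b'|\le a'$ and $|\sin s|\le|s|$. Summing over cells, we find
\beq
|\cR(\widehat D-D)|\le Ca^2\sum_{\rm cells}({\rm width})^2\le C_1a^2 .
\label{disc}
\eeq
The last sum converges because $D\ge B$ forces a cell starting at $a'$ to have
width at most $Ce^{-\eta a'}$, and $a'\ge\sqrt{|J|}$. This fixes $C_1$ in terms
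of $p$ alone.

The map $F\mapsto\cR(\widehat D-D)$ thus preserves the closed convex set of
continuous densities with $|F|\le C_1a^2$, in the norm $\sup|F|/B$. The sums over
$n$ and over cells converge in this norm, uniformly in $F$. The endpoints and
means of the cells vary continuously with $F$, since $D\ge B$ off the gaps, so
the map is continuous. Truncations of the sums are uniformly Lipschitz on compact
sets, and $a^2/B\to0$ as $a\to0$ or $\infty$. The image is therefore relatively
compact, by the Arzel\`a-Ascoli theorem. Schauder's theorem now provides a fixed
point $F=\cR(\widehat D-D)$, at which (\ref{D}) becomes
\beq
\widehat D=D_0-\sum_i(\sigma_i+\cR\sigma_i)
+\left[(\widehat D-D)+\cR(\widehat D-D)\right].
\eeq
Every correction to $D_0$ satisfies (\ref{mod}). The sums converge absolutely in
$Z$, since their total variation below $a$ grows at most exponentially in $a$.

The vacuum, the light scalar, the atom at threshold, and $\widehat D$ therefore
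form a discrete modular invariant spectrum with positive integer degeneracies.
It has $g=1$, and no primary in any $I_i$. In case (\ref{casea}), the length of
$I_i$ in irreducible mass is
\beq
\Delta M_{\rm irr}=\frac1l\,\frac{1-\epsilon}{1+5\epsilon},
\eeq
with $\epsilon$ as small as we like. In case (\ref{caseb}), its length in $y$ is
asymptotic to $2(1-\epsilon)\sqrt{y_0}/\nu\sqrt J$. This proves (C).

\section{Discussion}

The correspondence of \cite{BCC} matched quasinormal frequencies to steps within
a conformal tower. We have obtained a statement about the ground states of the
towers that needs no correspondence principle. In pure gravity, adjacent ground
states of a large black hole differ in irreducible mass by at most the
fundamental frequency $1/l$. No smaller bound follows from unitarity, modular
invariance, and integrality. The step (\ref{bcc}) is too coarse in any theory
with a twist gap. Indeed, taking $L\to0$ in (\ref{count}) shows that a single
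ladder with that spacing holds asymptotically at most a fraction
$l\,\delta M/2\le\frac12$ of the primaries of a given spin.

These results have limits. They are asymptotic at fixed $c$, and they assume a
normalizable vacuum, so they do not test the Liouville proposal of \cite{BCC}.
We have not shown that (\ref{dM}) is optimal where it exceeds $(1-\Omega^2)/l$,
nor found the best constant in (B). The quasinormal modes are not an input to
the proof, so we have established an equality of scales without a dynamical
explanation for it.

Most importantly, the spectra of section 4 are not known to belong to full
conformal field theories. One expects the levels of a chaotic theory to be
exponentially dense, and (C) shows that this cannot be deduced from our
assumptions on the torus partition function. For $J=0$ they do not even force the
spacing to vanish. A natural place to look for stronger constraints is in
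correlation functions, where the damping of the quasinormal modes becomes
visible.

\end{document}
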